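# A one-page proof that vanishing Campanato spaces do not depend on the ball Banach function norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a ball Banach function space such that the maximal operator is bounded on $X'$. Fu, Sawano, Tao and Yang showed that the Campanato analogues of VMO, XMO and CMO do not change when oscillation is measured in $X$. We deduce this, for all orders $\alpha\ge0$ and all three spaces at once, from one inequality on a single cube. The proof uses one Calderón–Zygmund stopping time and one duality computation. It assumes neither the John–Nirenberg inequality nor the known equivalence of the Campanato norms.

## 1. The theorem

Cubes in $\mathbb R^n$ are half-open, with sides parallel to the axes. We write $\langle u\rangle_Q=|Q|^{-1}\int_Q u$.

A *ball Banach function space* is a Banach space $X$ of measurable functions on $\mathbb R^n$ with the following properties, where $\|u\|_X=\infty$ for $u\notin X$:

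* $|u|\le|v|$ a.e. implies $\|u\|_X\le\|v\|_X$;
* $0\le u_k\uparrow u$ a.e. implies $\|u_k\|_X\uparrow\|u\|_X$ (the Fatou property);
* for each ball $B$, we have $\mathbf 1_B\in X$ and $\int_B|u|\le C_B\|u\|_X$.

Its associate space $X'$ has norm $\|h\|_{X'}=\sup\{\int|uh|:\|u\|_X\le1\}$. Let $M$ be the centered Hardy–Littlewood maximal operator over balls.

Fix $\alpha\ge0$. For $f\in L^1_{\rm loc}$, let $P_Qf$ be the polynomial of degree at most $\lfloor\alpha\rfloor$ such that $\int_Q(f-P_Qf)p=0$ for all polynomials $p$ of degree at most $\lfloor\alpha\rfloor$. Put

$$
\mathcal O_\alpha(f;Q)=\frac{\langle|f-P_Qf|\rangle_Q}{|Q|^{\alpha/n}},
\qquad
\mathcal O_{\alpha,X}(f;Q)=\frac{\|(f-P_Qf)\mathbf 1_Q\|_X}{|Q|^{\alpha/n}\,\|\mathbf 1_Q\|_X}.
$$

The Campanato space $\mathcal L_\alpha$ consists of the $f$ with $\|f\|_{\mathcal L_\alpha}=\sup_Q\mathcal O_\alpha(f;Q)<\infty$. Consider the conditions

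* **(V)** $\sup_{\ell(Q)\le a}\mathcal O_\alpha(f;Q)\to0$ as $a\to0^+$;
* **(X)** $\mathcal O_\alpha(f;Q+z)\to0$ as $|z|\to\infty$, for each cube $Q$;
* **(C)** $\sup_{\ell(Q)\ge a}\mathcal O_\alpha(f;Q)\to0$ as $a\to\infty$.

The subspace $\mathrm V\mathcal L_\alpha$ of $\mathcal L_\alpha$ is defined by (V), the subspace $\mathrm X\mathcal L_\alpha$ by (V) and (X), and $\mathrm C\mathcal L_\alpha$ by all three. Replacing $\mathcal O_\alpha$ by $\mathcal O_{\alpha,X}$ throughout defines $\mathcal L_{\alpha,X}$ and its three subspaces.

**Theorem 1** (Fu–Sawano–Tao–Yang [1, Theorem 1.6]). *Let $\alpha\in[0,\infty)$, and let $X$ be a ball Banach function space such that $M$ is bounded on $X'$. Then*

$$
\mathrm Y\mathcal L_\alpha=\mathrm Y\mathcal L_{\alpha,X}\qquad\text{for }\mathrm Y\in\{\mathrm V,\mathrm X,\mathrm C\}.
$$

### Previous work

The equality $\mathcal L_{\alpha,X}=\mathcal L_\alpha$ is due to Ho [4] for $\alpha=0$. Izuki [5] gave another proof by the Rubio de Francia algorithm, and Izuki and Sawano [6] treated ball Banach function spaces and Campanato norms. Lerner, Lorist and Ombrosi [9] characterized the embedding $\mathrm{BMO}\hookrightarrow\mathrm{BMO}_X$ through sparse families. See [2, 3] for later work. These results compare suprema over all cubes.

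To my knowledge, the only proof of Theorem 1 in the literature is the original one. It handles the three vanishing conditions separately in each of three ranges of $\alpha$:

* for $\alpha=0$, it uses the norm equivalence above and three density theorems, for VMO, XMO and CMO;
* for $0<\alpha<1$, it first characterizes the three spaces by first differences;
* for $\alpha=1$, it uses second differences and a convolution decomposition.

The case $\alpha>1$ is described there as similar and is omitted [1, Remark 1.7(iv)].

### What is new

We replace all of these arguments by a direct proof of the following estimate.

**Theorem 2.** *Under the hypotheses of Theorem 1, there are positive constants $A=A(n,X)$ and $K=K(n,\lfloor\alpha\rfloor)$ such that, for every $f\in L^1_{\rm loc}$, every cube $Q$ and every integer $m\ge0$,*

$$
\frac1A\,\mathcal O_\alpha(f;Q)\le\mathcal O_{\alpha,X}(f;Q)\le K^{m+1}\,\mathcal O_\alpha(f;Q)+\frac{4A^2K}{m+1}\,\|f\|_{\mathcal L_\alpha}.\tag{1}
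$$

The stopping time in the proof goes back to John and Nirenberg [7]. The sparse bound (6) that it produces is known; see [8, Proposition 5.4]. Estimating a sparse sum by duality is also standard, and is done in this setting in [9, Proposition 4.5].

The new step is to cut the sparse sum at generation $m$. The earlier generations are controlled by the oscillation on $Q$ itself. The later ones have relative norm $O(1/m)$, which follows by using the same duality estimate twice.

**Theorem 2 implies Theorem 1.** Taking $m=0$ in (1) gives $\mathcal L_\alpha=\mathcal L_{\alpha,X}$. Let $f$ belong to this space. Each of (V), (X), (C) consists of limits of the form $\sup_{Q\in\mathcal Q_t}\mathcal O_\alpha(f;Q)\to0$, for certain families of cubes $\mathcal Q_t$ with $t=a$ or $t=z$. If such a limit holds, then (1) gives

$$
\limsup_t\,\sup_{Q\in\mathcal Q_t}\mathcal O_{\alpha,X}(f;Q)\le\frac{4A^2K}{m+1}\|f\|_{\mathcal L_\alpha}
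$$

for every $m$, so the left side is $0$. The converse follows from the first inequality in (1). ∎

## 2. Proof of Theorem 2

Besides Lebesgue's differentiation theorem, we use two textbook facts, both proved in the appendix:

$$
\|u\|_X=\sup\Big\{\int uh:\ h\ge0,\ \|h\|_{X'}\le1\Big\}\qquad(u\ge0),\tag{2}
$$

$$
|P_Ru|\le c\,\langle|u|\rangle_R\quad\text{on each cube }R,\qquad c=c(n,\lfloor\alpha\rfloor).\tag{3}
$$

Set $\kappa=|B(0,\sqrt n)|$, $A=\kappa\|M\|_{X'\to X'}$ and $K=2^{n+1}(1+c)$. For a cube $R$, write

$$
g_R=|f-P_Rf|\,\mathbf 1_R,\qquad\omega(R)=\langle g_R\rangle_R.
$$

**Step 1: averaging.** For countably many cubes $R_j$ and functions $u_j\ge0$ vanishing off $R_j$, we have

$$
\Big\|\sum_j\langle u_j\rangle_{R_j}\mathbf 1_{R_j}\Big\|_X\le A\,\Big\|\sum_ju_j\Big\|_X.\tag{4}
$$

Indeed, let $h\ge0$ and $\|h\|_{X'}\le1$. Since $\langle h\rangle_R\le\kappa Mh$ on any cube $R$,

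$$
\int h\sum_j\langle u_j\rangle_{R_j}\mathbf 1_{R_j}
=\sum_j\langle h\rangle_{R_j}\int u_j
\le\kappa\int Mh\sum_ju_j
\le A\,\Big\|\sum_ju_j\Big\|_X,
$$

and (2) gives (4). For the single function $g_Q$, (4) reads $\omega(Q)\|\mathbf 1_Q\|_X\le A\|g_Q\|_X$. This is the first inequality in (1). For the second, we may assume $f\in\mathcal L_\alpha$.

**Step 2: stopping.** The *successors* of a cube $R$ are the maximal dyadic subcubes $S$ of $R$ with $\langle g_R\rangle_S>2\omega(R)$. There are none if $\omega(R)=0$. They are disjoint proper subcubes of total measure at most $|R|/2$. Let $E_R$ be the rest of $R$. Then $|E_R|\ge|R|/2$, and $g_R\le2\omega(R)$ a.e. on $E_R$ by Lebesgue's theorem.

For a successor $S$, maximality gives $\langle g_R\rangle_S\le2^{n+1}\omega(R)$. Since $P_Sf-P_Rf=P_S(f-P_Rf)$, (3) gives $|g_R-g_S|\le2^{n+1}c\,\omega(R)$ on $S$. Hence

$$
g_R\le K\omega(R)\mathbf 1_R+\sum_Sg_S\quad\text{a.e.},
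\qquad\text{and}\qquad
\omega(S)\le K\omega(R).\tag{5}
$$

Let $\mathcal F_0=\{Q\}$, and let $\mathcal F_{k+1}$ consist of the successors of the cubes in $\mathcal F_k$. Let $\Omega_k$ be the union of the disjoint cubes in $\mathcal F_k$. These sets decrease, and $|\Omega_k|\le2^{-k}|Q|$. After $k$ iterations of the first inequality in (5), the remainder vanishes off $\Omega_k$. Therefore

$$
g_Q\le K\sum_{k\ge0}\sum_{R\in\mathcal F_k}\omega(R)\mathbf 1_R\quad\text{a.e.}\tag{6}
$$

For $R\in\mathcal F_k$ we have two bounds:

$$
\omega(R)\le K^k\omega(Q),\qquad\omega(R)\le|Q|^{\alpha/n}\|f\|_{\mathcal L_\alpha}.
$$

The first follows from (5), and the second from $R\subset Q$ and $\alpha\ge0$. Use the first for $k<m$ and the second for $k\ge m$. Since $\sum_{k<m}K^k\le K^m$, we obtain, almost everywhere,

$$
|Q|^{-\alpha/n}g_Q\le K^{m+1}\mathcal O_\alpha(f;Q)\,\mathbf 1_Q+K\|f\|_{\mathcal L_\alpha}T_m,
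\qquad T_m:=\sum_{k\ge m}\mathbf 1_{\Omega_k}.\tag{7}
$$

**Step 3: the tail.** The sets $E_R$, for $R\in\bigcup_{k\ge m}\mathcal F_k$, are disjoint subsets of $\Omega_m$, and $\langle\mathbf 1_{E_R}\rangle_R\ge\frac12$. Applying (4) to their indicators gives

$$
\|T_m\|_X\le2A\,\|\mathbf 1_{\Omega_m}\|_X\qquad(m\ge0).\tag{8}
$$

Because the $\Omega_k$ decrease, $(m+1)\mathbf 1_{\Omega_m}\le T_0$. Using (8) twice,

$$
\|T_m\|_X\le2A\,\|\mathbf 1_{\Omega_m}\|_X\le\frac{2A}{m+1}\|T_0\|_X\le\frac{4A^2}{m+1}\|\mathbf 1_Q\|_X.
$$

Take the $X$-norm in (7) and divide by $\|\mathbf 1_Q\|_X$. This proves (1), and with it Theorem 1. ∎

## 3. Complements

Nothing in this section is needed for Theorem 1.

**The last term in (1) cannot be dropped.** Take $\alpha=0$, $X=L^2$ and $f=\mathbf 1_E$, where $E\subset Q$ and $|E|=t|Q|$. Then $\mathcal O_0(f;Q)=2t(1-t)$, while $\mathcal O_{0,X}(f;Q)=\sqrt{t(1-t)}$. These are not comparable as $t\to0$. However, repeating Step 3 gives a power bound.

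**Corollary 3.** *Under the hypotheses of Theorem 1, there is $\theta\in(0,1)$, depending only on $A$ and $K$, such that for all $f\in\mathcal L_\alpha$ and all cubes $Q$,*

$$
\mathcal O_{\alpha,X}(f;Q)\le2K(1+2A)\,\mathcal O_\alpha(f;Q)^\theta\,\|f\|_{\mathcal L_\alpha}^{1-\theta}.
$$

*Proof.* If $\mathcal O_\alpha(f;Q)=0$, both sides vanish. Otherwise normalize $\|f\|_{\mathcal L_\alpha}=1$ and put $t=\mathcal O_\alpha(f;Q)\in(0,1]$.

Let $j=\lceil4A\rceil$. Since $j\mathbf 1_{\Omega_{m+j}}\le T_m$, (8) gives $\|T_{m+j}\|_X\le\frac12\|T_m\|_X$. Thus $\|T_{ij}\|_X\le2^{-i}\,2A\|\mathbf 1_Q\|_X$ for every integer $i\ge0$, and (7) yields

$$
\mathcal O_{\alpha,X}(f;Q)\le K\big(K^{ij}t+2A\,2^{-i}\big).
$$

Define $\theta$ by $(2K^j)^\theta=2$, and choose $i\ge0$ with $2^{-i-1}<t^\theta\le2^{-i}$. Then $K^{ij}t\le2^{-i}<2t^\theta$, and the claim follows. ∎

**Comparison with a route through weights.** A bound of this form can also be assembled from classical theorems, although I have not seen this done for Theorem 1. The Rubio de Francia algorithm and the reverse Hölder inequality give $\mathcal O_{\alpha,X}\lesssim\mathcal O_{\alpha,L^q}$ for some finite $q$; this estimate is recalled in [1, Section 1]. One then interpolates between $L^1$ and $L^{2q}$ and applies the John–Nirenberg theorem for polynomial oscillations.

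That route needs three results, and the usual proof of the last one alone contains a stopping time like that of Step 2. Section 2 needs none of the three. It recovers the $L^p$ form of the John–Nirenberg theorem as the case $X=L^p$, $m=0$.

## Appendix: the two textbook facts

**Proof of (2)** (the Lorentz–Luxemburg formula). The supremum is at most $\|u\|_X$ by the definition of $X'$. By homogeneity, it remains to show that the supremum exceeds $1$ whenever $\|u\|_X>1$. By the Fatou property, we may truncate $u$ and assume that it is bounded and vanishes off a ball $B$.

In the real Hilbert space $L^2(B)$, the set $\mathcal C=\{v:\|v\|_X\le1\}$ is convex and contains $0$ but not $u$. It is also closed. Indeed, if $v_k\in\mathcal C$ converge to $v$, then along a subsequence $\inf_{l\ge k}|v_l|\uparrow|v|$ a.e., so $\|v\|_X\le1$.

Separating $u$ from $\mathcal C$ gives $h\in L^2(B)$, extended by zero, with

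$$
\int vh\le1<\int uh\qquad(v\in\mathcal C).
$$

Given $w$ with $\|w\|_X\le1$, take $v=\min(|w|,k)\operatorname{sgn}h$ and let $k\to\infty$. This gives $\int|wh|\le1$. Hence $\|h\|_{X'}\le1$ and $\int u|h|>1$. ∎

**Proof of (3).** By translation and dilation, assume $R=[0,1)^n$. Let $(p_j)$ be a real $L^2(R)$-orthonormal basis of the polynomials of degree at most $\lfloor\alpha\rfloor$. Then $P_Ru=\sum_jp_j\int_Rup_j$, so (3) holds with $c=\sum_j\|p_j\|_{L^\infty(R)}^2$. ∎
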